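# A short proof that Hopf algebras of dimension $pq$ are trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a Hopf algebra of dimension $pq$, with $p\neq q$ prime, over an algebraically closed field of characteristic zero is semisimple, and hence trivial. The semisimplicity proof uses only textbook facts. It rests on a more general result: a Hopf algebra with a group of group-like elements of prime index is semisimple or pointed.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic zero, and all Hopf algebras and modules are finite-dimensional over $k$. A Hopf algebra is *trivial* if it is a group algebra or the dual of one.

**Theorem 1.** *Let $p$ and $q$ be distinct primes. Every Hopf algebra of dimension $pq$ is semisimple, and hence trivial.*

### Previous results

Etingof and Gelaki [EG98] proved that every *semisimple* Hopf algebra of dimension $pq$ is trivial; see also [GW]. As in all the papers below, we quote this result, so the problem is to prove semisimplicity. This was done

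- for $2<p<q\le 2p+1$ by Etingof and Gelaki [EG04];
- for $p=2$ by Ng [Ng05];
- for $2<p<q\le 4p+11$ by Ng [Ng08];
- for all odd $p<q$ by Zhen, Liu and Yu [ZLY].

The proof in [ZLY] is the simplest I know, even for the range $q\le 4p+11$. It imports four results from [Ng08]:

1. non-unimodularity of $H$ or $H^*$ (Lemma 2.1(i));
2. the exclusion of group-likes of order $q$ (Lemma 2.1(ii), which rests on [Ng02]);
3. the existence of a non-projective simple module of dimension at least $2$ (Lemma 2.1(vi), which rests on [EG04]);
4. a divisibility theorem for modules stable under a group-like (Lemma 1.4).

It then splits two-sided orbits of simple modules into one-sided orbits and builds from them an auxiliary module of minimal dimension. A case analysis on stabilizers gives a lower bound for $q$. A trace congruence modulo $q$ gives an incompatible upper bound.

### What is new

The statement of Theorem 1 is not new; the contribution is a simpler proof. We keep the trace congruence of [ZLY], with a full proof, but apply it to a canonical module, the **injective hull of the trivial module**. This has two effects.

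- Its character commutes with all group-likes. So no two-sided orbits and no minimal auxiliary module are needed.
- Its dimension is a coefficient of the regular character. So the lower bound for $q$ comes from the trace of a single rank-one operator, with no cases.

Results 2–4 above are not needed, and the substitute for result 1 takes a few lines. The argument is symmetric in $p$ and $q$, and it includes the prime $2$. It also proves the following theorem, which to my knowledge is new.

**Theorem 2.** *Let $K$ be a non-semisimple Hopf algebra, and let $G$ be a group of group-like elements of $K$ such that $\dim K/|G|$ is prime. Then $K$ is generated as an algebra by $G$ and one element $x$ with*
$$\Delta(x)=1\otimes x+x\otimes\beta\quad\text{for some }\beta\in G.$$
*In particular, $K$ is pointed and $S^{2|G|}=\mathrm{id}$.*

## 2. Standard facts

Let $K$ be a Hopf algebra with antipode $S$. Write $r(a)$ for right multiplication by $a$. We use the following facts.

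**(A)** For every left (or right) $K$-module $V$, the modules $V\otimes K$ and $K\otimes V$ are free of rank $\dim V$. This follows from the fundamental theorem of Hopf modules [Mo, 1.9.4].

**(B)** $K$ is free as a left and as a right module over each Hopf subalgebra [NZ].

**(C)** If $K$ is not semisimple, then the trivial module $k$ is not injective [Mo, 2.1.3 and 2.2.1], the dual $K^*$ is not semisimple [LR88], and
$$\operatorname{Tr}\big(r(a)\circ S^2\big)=0\quad\text{for all }a\in K$$
by the trace formula [LR88, Ra94].

**(D)** If neither $K$ nor $K^*$ has a group-like element other than $1$, then $S^4=\mathrm{id}$ [Ra76]. In that case, for a nonzero right integral $\lambda\in K^*$, the form $\lambda(ab)$ is nondegenerate and satisfies $\lambda(ab)=\lambda(S^2(b)a)$ [Ra94]. We need this form only when $pq$ is even.

### Characters

Let $H$ be a Hopf algebra of dimension $n$. A left $H$-module $V$ has a character $\chi_V\in H^*$, and $\chi_{V\otimes W}=\chi_V\chi_W$. The irreducible characters are linearly independent over $k$. Their nonnegative integer combinations are the *characters*, and their integer combinations form a subring $R\subseteq H^*$.

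The map $\deg a=a(1_H)$ is an algebra homomorphism $H^*\to k$, and $\deg\chi_V=\dim V$. The group-like elements $\beta\in H^*$ are the characters of the one-dimensional modules $k_\beta$. By (A), the regular character $\rho=\chi_H$ satisfies
$$\xi\rho=\rho\xi=(\deg\xi)\,\rho\qquad(\xi\in R).\tag{1}$$

**Lemma 3** (as in [ZLY, Lemma 2.1]). *For $\xi\in R$, the trace of $r(\xi)$ on $H^*$ lies in $n\mathbb Z$.*

*Proof.* Let $t\in H^{**}=H$ be the character of the right regular $H^*$-module, so that $\operatorname{Tr}r(a)=a(t)$ for $a\in H^*$. By (A), the module $H^*\otimes H^*$ is free of rank $n$, so $t^2=nt$. Hence every eigenvalue of $t$ on an $H$-module $V$ is $0$ or $n$, and $\operatorname{Tr}r(\chi_V)=\chi_V(t)\in n\mathbb Z$. ∎

## 3. The injective hull of the trivial module

**Proposition 4.** *Let $G$ be a group of $m$ group-like elements of $H^*$, and suppose that $n=\dim H=mq$ with $q$ prime. Let $I$ be the injective hull of the trivial $H$-module. Then every composition factor of $I$ is $k_\beta$ for some $\beta\in G$.*

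*Proof.* Put $d=\dim I$ and $\chi=\chi_I$. For $\beta\in G$, both $k_\beta\otimes I$ and $I\otimes k_\beta$ are injective hulls of $k_\beta$. Hence $\chi$ commutes with $G$.

The group $G$ permutes the irreducible characters by right multiplication. Let $w_1,\dots,w_s$ be the orbit sums, with $w_1=\sum_{\beta\in G}\beta$. They form a $\mathbb Z$-basis of the left ideal
$$M=\{\xi\in R:\ \xi\beta=\xi\text{ for all }\beta\in G\}$$
of $R$. A character in $M$ has nonnegative coordinates in this basis.

Since $\chi$ commutes with $G$, each character $w_j\chi$ lies in $M$. Write
$$w_j\chi=\sum_i a_{ij}w_i,\qquad a_{ij}\in\mathbb Z_{\ge0}.\tag{2}$$
Taking degrees gives $a_{jj}\le d$. Also $a_{jj}\ge1$, because $\chi$ contains the trivial character.

Put $u=d\cdot1-\chi\in R$, and let $U=(d\delta_{ij}-a_{ij})$ be the matrix of $r(u)$ on $M$. Then
$$0\le\operatorname{Tr}U=\sum_j(d-a_{jj})<sd.\tag{3}$$

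**Step 1: $sd\le q$.** By (1), $\rho\in M$. The coefficient of $w_1$ in $\rho$ is the multiplicity of $k$ as a composition factor of $H$. This multiplicity is $\dim\operatorname{Hom}_H(H,I)=d$. So
$$\rho=dw_1+\psi$$
for some character $\psi\in M$. Compare the traces of right multiplication by these elements on $M$.

- By (1), $r(\rho)$ maps $M$ into $\mathbb Z\rho$ and sends $\rho$ to $n\rho$. Its trace is $n$.
- The operator $r(w_1)$ is multiplication by $m$. Its trace is $ms$.
- The matrix of $r(\psi)$ has nonnegative entries, so its trace is nonnegative.

Therefore $mq=n\ge dms$.

**Step 2: $q$ divides $\operatorname{Tr}U$.** This is the congruence argument of [ZLY, Lemmas 3.3–3.5].

The element $e=w_1/m$ is an idempotent commuting with $u$. The space $E=H^*e$ contains $M$, and it has dimension $q$ by (B). Let $T$ be the restriction of $r(u)$ to $E$. By Lemma 3,
$$\operatorname{Tr}T^i=\operatorname{Tr}r(eu^i)=\tfrac1m\operatorname{Tr}r(w_1u^i)\in q\mathbb Z\qquad(i\ge1).$$

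Let $X^q+c_1X^{q-1}+\dots+c_q$ be the characteristic polynomial of $T$, and put $c_0=1$. Newton's identities
$$jc_j=-\sum_{i=1}^{j}c_{j-i}\operatorname{Tr}T^i$$
show by induction that $c_1,\dots,c_{q-1}\in q\mathbb Z_{(q)}$. Here $\mathbb Z_{(q)}$ is the ring of rationals with denominator prime to $q$.

Since $\deg u=0$ and $\deg e=1$, the element $e$ is not in the image of $T$. Thus $c_q=0$.

By the Cayley–Hamilton theorem, the integer matrix $U$ therefore satisfies $U^q\equiv0\pmod q$. A nilpotent matrix over $\mathbb F_q$ has trace zero, so $q\mid\operatorname{Tr}U$.

**Conclusion.** By (3) and the two steps, $\operatorname{Tr}U=0$. In particular $a_{11}=d$. Taking degrees in (2) then gives $w_1\chi=dw_1$. Every irreducible constituent of $\chi$ occurs in $w_1\chi=\sum_{\beta\in G}\beta\chi$, and so belongs to $G$. ∎

## 4. Proofs of the theorems

### Proof of Theorem 2

Write $K=H^*$. By (C), $H$ is not semisimple, so the injective hull $I$ is larger than its socle $k$. By Proposition 4, $I$ has a submodule $V$ that is a non-split extension
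$$0\to k\to V\to k_\beta\to0,\qquad\beta\in G.$$
In a suitable basis, $h\in H$ acts on $V$ by
$$\begin{pmatrix}\varepsilon(h)&x(h)\\0&\beta(h)\end{pmatrix}$$
for some $x\in K$. Multiplying two such matrices gives $\Delta(x)=1\otimes x+x\otimes\beta$. Hence
$$S(x)=-x\beta^{-1},\qquad S^2(x)=\beta x\beta^{-1}.$$

We have $x\notin kG$, since otherwise $V$ would be a comodule over $kG$ and would split. Thus $G$ and $x$ generate a Hopf subalgebra strictly larger than $kG$. By (B), its dimension is a multiple of $|G|$ and a divisor of $\dim K$. Since $\dim K/|G|$ is prime, this subalgebra is $K$.

The algebra automorphism $S^{2|G|}$ fixes $G$ and $x$, so it is the identity. Finally, a Hopf algebra generated by group-like and skew-primitive elements is pointed [Mo, 5.5.1]. ∎

### Proof of Theorem 1

Suppose that $K$ is a non-semisimple Hopf algebra of dimension $pq$. By (C), so is $K^*$.

We first show that $K$ or $K^*$ has a group-like element other than $1$. If not, then $S^4=\mathrm{id}$ by (D), so $K=K_+\oplus K_-$, where $K_\pm$ are the $\pm1$-eigenspaces of $S^2$. By (C), $\operatorname{Tr}S^2=0$, and hence
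$$pq=2\dim K_-.$$
This is impossible if $pq$ is odd. If $pq$ is even, use the form in (D). The relation $\lambda(ab)=\lambda(S^2(b)a)$ shows that $K_+$ and $K_-$ are orthogonal and that the form is alternating on $K_-$. It is nondegenerate there, so $\dim K_-$ is even and $4\mid pq$, which is again impossible.

Replacing $K$ by $K^*$ if necessary, we may now choose a group $G$ of group-like elements of $K$ of prime order. By (B), this order is $p$ or $q$. By symmetry we may assume it is $p$. Theorem 2 then gives $S^{2p}=\mathrm{id}$.

Let $e=\frac1p\sum_{\beta\in G}\beta$. By (B), the space $Ke$ has dimension $q$. The automorphism $S^2$ commutes with the projection $r(e)$ onto $Ke$, so (C) gives
$$\operatorname{Tr}\big(S^2|_{Ke}\big)=\operatorname{Tr}\big(r(e)\circ S^2\big)=0.$$

Let $\zeta$ be a primitive $p$-th root of unity, and let $n_i$ be the multiplicity of $\zeta^i$ as an eigenvalue of $S^2|_{Ke}$. Then
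$$\sum_{i=0}^{p-1}n_i=q,\qquad\sum_{i=0}^{p-1}n_i\zeta^i=0.$$
The minimal polynomial of $\zeta$ over $\mathbb Q$ is $1+X+\dots+X^{p-1}$, so all the $n_i$ are equal. Hence $p\mid q$, a contradiction.

Thus every Hopf algebra of dimension $pq$ is semisimple, and by [EG98] it is trivial. ∎

### Further credit

The use of $I$ in this problem, in the dual form of the projective cover of $k$, goes back to [EG04]. For the Hopf algebras considered in [Ng08], the inequality of Step 1 also follows from Corollary 3.3 there, which is proved by decomposing tensor products of projective modules. The bound $a_{jj}\le d$ parallels [ZLY, Lemma 3.2].

The parity arguments that produce a group-like element are those of [LR95] in odd dimension and [Ng05] in even dimension. The final eigenvalue count is in the style of [Ng02]. That pointed Hopf algebras of dimension $pq$ are semisimple was first proved by Ştefan [St].
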